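\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\dW}{\partial W}

\title[Pretty models beyond simple connectivity]{Pretty rational models beyond simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a Poincar\'e duality pair $(W,\dW)$ of dimension $n\geq4$, with nonempty boundary, to have a pretty rational model. If the Betti number of $W$ in the last odd degree below $n$ vanishes, a pretty model exists exactly when the pair has a connected model of finite type, whatever the fundamental groups. If $W$ is simply connected or nilpotent, one exists exactly when $\dW$ has a Poincar\'e duality model. Algebraic examples show that finiteness alone is not sufficient.
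\end{abstract}
\maketitle

\section{Introduction}

Rational homotopy theory \cite{Sul} attaches to a space a commutative differential graded algebra (CDGA), well defined up to weak equivalence. One would like to choose it so that a duality visible in cohomology already holds among cochains. For simply connected closed manifolds this was achieved by Lambrechts and Stanley \cite{LS}. For a Poincar\'e duality pair $(W,\dW)$ of dimension $n$, Cordova Bulens, Lambrechts and Stanley \cite{CLS} proposed to look for a \emph{pretty model}. This is a model of $\dW\hookrightarrow W$ of the form
\begin{equation}\label{E:pretty}
\varphi\oplus\id\colon P\oplus_{\varphi^!}ss^{-n}\#Q\longrightarrow Q\oplus_{\varphi\varphi^!}ss^{-n}\#Q,
\end{equation}
where $P$ is a Poincar\'e duality CDGA and $\varphi^!$ is the adjoint of a morphism $\varphi\colon P\to Q$. Their main theorem \cite[Theorem 6.6]{CLS} provides one, with $\varphi$ surjective, when $W$ is a simply connected manifold whose boundary is $2$-connected and retracts rationally on its half-skeleton. They asked whether a pretty model always exists.

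We study this question for arbitrary fundamental groups, where there is a finiteness obstruction. Call a CDGA \emph{finite} if it is connected and of finite type, and call a model of $\dW\hookrightarrow W$ finite if its source and target are. A pair with a pretty model has a finite model, and this can fail even when $W$ is simply connected and $\dW$ is connected (Example \ref{Ex:nofinite}). Our main result says that there is no other obstruction once a single Betti number vanishes. Throughout, $n\geq4$, $W$ is connected and $\dW\neq\emptyset$.

\begin{theo}\label{T:main}
Let $(W,\dW)$ be a Poincar\'e duality pair of dimension $n$, and let $\nu$ be the largest odd integer smaller than $n$. If $\Ho^\nu(W;\BQ)=0$, the following are equivalent:
\begin{itemize}
\item[(i)] $(W,\dW)$ has a surjective pretty model;
\item[(ii)] $(W,\dW)$ has a pretty model;
\item[(iii)] $(W,\dW)$ has a finite model.
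\end{itemize}
\end{theo}

This applies for instance to Stein domains, and to oriented regular neighborhoods of connected polyhedra of codimension at least three. For the manifolds $W$ of \cite[Theorem 6.6]{CLS}, and for more general ones, we find the exact condition to impose on the boundary.

\begin{theo}\label{T:nilp}
Let $(W,\dW)$ be a Poincar\'e duality pair of dimension $n$. Assume that the minimal model of $W$ is of finite type, as happens if $W$ is nilpotent or $\Ho^1(W;\BQ)=0$. Then each of \textup{(i)} and \textup{(ii)} is equivalent to
\begin{itemize}
\item[(iv)] $\dW$ has a model that is a Poincar\'e duality CDGA.
\end{itemize}
These conditions hold whenever $\dW$ is connected and its minimal model is of finite type. For $n$ even, they hold if and only if $\dW$ has a finite model.
\end{theo}

In particular every pair of connected nilpotent spaces satisfying Poincar\'e duality has a surjective pretty model. We also prove the following.
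\begin{itemize}
\item For $n$ odd and any $W$, a pretty model exists if and only if the pair has a finite model whose target is a Poincar\'e duality CDGA (Theorem \ref{T:odd}).
\item For $n$ even, the condition on $\Ho^\nu(W;\BQ)$ can be weakened in the presence of weights (Theorem \ref{T:even}). In both parities, formal pairs with connected boundary have pretty models (Corollary \ref{C:formal}).
\item An oriented disk bundle of rank at least two has a pretty model if and only if its base has a finite model (Corollary \ref{C:disk}). In \cite[Theorem 4.1]{CLS} the rank is even and the base is simply connected.
\item The CDGAs equivalent to the target of some pretty model can be characterized (Corollary \ref{C:boundary}), as asked in \cite[Question 7.1]{CLS}.
\end{itemize}

The proofs are algebraic, and apply to CDGA morphisms satisfying relative duality, which we call \emph{Poincar\'e morphisms}. One might hope that every finite Poincar\'e morphism is equivalent to a pretty model. This is false, and the hypothesis of Theorem \ref{T:main} is sharp in the following sense.

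\begin{theo}\label{T:sharp}
For each $n\geq20$ there is a Poincar\'e morphism $A\to B$ of dimension $n$ between finite CDGAs, with $\dim\Ho^\nu(A)=1$, that is not weakly equivalent to a pretty model. For $n$ odd one can arrange that $\Ho^1(A)=0$.
\end{theo}

We do not know whether a compact manifold can behave in this way.

The pretty models that we construct have a simple shape. They come from a finite-dimensional model $R$ of $W$ and a balanced map $\psi\colon s^{-n}\#R\to R$ whose cone is a model of $\dW$. Then $Q=R$, and $P=R\oplus s^{-n}\#R$ is an algebraic double of $W$.

We obtain $R$ by dividing out \emph{orphans}, a method due to Lambrechts and Stanley \cite{LS}. Campos, Idrissi, Lambrechts and Willwacher \cite{CILW} adapted it to pairs. When $W$ and $\dW$ are simply connected and $n\geq7$, they construct Poincar\'e--Lefschetz duality models, which generalize surjective pretty models, and they apply them to configuration spaces. The relation between orphans and Hodge decompositions comes from \cite{FKLS}. The closest earlier work without simple connectivity is that of H\'ajek on the closed case, and our way of adjoining generators is his. He constructs Poincar\'e duality models of finite CDGAs in odd dimensions \cite[Theorem 1.2]{Ha1}, and in even dimensions under a condition in the middle degree \cite[Proposition 2.1]{Ha2}. His \cite[Example 4.2]{Ha2} shows that a finite CDGA need not have a finite extension of Hodge type. Our counterexample contains a similar piece, but it has to exclude arbitrary zigzags. The hypothesis of Theorem \ref{T:main} and the invariant behind Theorem \ref{T:sharp} were suggested by the $\pi$--$\pi$ theorem \cite{Wall} and by homology surgery \cite{CS}, although neither is used.

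The paper is organized as follows. Section \ref{S:prelim} fixes the definitions and proves the necessary conditions. Section \ref{S:orphans} produces a pretty model from any model with acyclic orphans. Section \ref{S:even} treats pairs of even dimension. Section \ref{S:closed} constructs the Poincar\'e duality models of boundaries that are needed in Section \ref{S:odd}, where we treat odd dimensions and prove Theorem \ref{T:main}. Theorem \ref{T:nilp} and the applications are in Section \ref{S:appl}, and Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}. We end with a question.

\section{Finite models and pretty models}\label{S:prelim}

\subsection{Poincar\'e morphisms}
We use the language of \cite{FHT}. CDGAs are rational and non-negatively graded, and $A$ is connected if $A^0=\BQ$. A model of a space or of a map is a CDGA or a morphism joined to its image under $A_{PL}$ by a zigzag of quasi-isomorphisms. We write $Z^iE$ for the cocycles of degree $i$ of a complex $E$, $\#$ for the linear dual, and $(sE)^i=E^{i+1}$. The relative cohomology of a morphism $f$ is denoted $\Ho(f)$; it is $\Ho(\ker f)$ if $f$ is surjective.

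A \emph{Poincar\'e duality CDGA} of dimension $n$ is a finite CDGA $P$ with a linear form $\eps_P$ on $P^n$, vanishing on coboundaries, such that the pairings $(p,p')\mapsto\eps_P(pp')$ on $P^i\times P^{n-i}$ are perfect for all $i$. Such forms are always extended by zero to the other degrees.

\begin{de}
Let $f\colon A\to B$ be a morphism of CDGAs with finite-dimensional cohomology and $\Ho^0(A)=\BQ$. It is a \emph{Poincar\'e morphism} of dimension $n$ if some linear form on $\Ho^n(f)$, the orientation, makes all the pairings $\Ho^i(A)\otimes\Ho^{n-i}(f)\to\BQ$ perfect. A \emph{Poincar\'e duality pair} is a pair for which $A_{PL}(W)\to A_{PL}(\dW)$ is a Poincar\'e morphism.
\end{de}

Compact connected oriented manifolds are examples. By the long exact sequence and the five lemma, the orientation composed with the connecting homomorphism gives $\Ho(B)$ Poincar\'e duality in dimension $n-1$, and the image of $\Ho(A)$ is its own orthogonal. Conversely, suppose that $\Ho(B)$ is a connected Poincar\'e duality algebra of dimension $n-1$, and that $\Ho(A)\to\Ho(B)$ is injective with image equal to its own orthogonal. Then $f$ is a Poincar\'e morphism, because $\Ho^{i+1}(f)=\Ho^i(B)/\Ho^i(A)$.

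Our statements about general pairs hold, with the same proofs, for Poincar\'e morphisms with $\Ho^0(B)=\BQ$.

\subsection{Pretty models}
We recall the definitions of \cite[Sections 2 and 3]{CLS}. A morphism of $A$-dgmodules $\psi\colon E\to A$ is \emph{balanced} if $\psi(e)e'=e\psi(e')$ for all $e,e'\in E$. Its mapping cone $A\oplus_\psi sE$, with differential $\delta(a,se)=(da+\psi e,-s\,de)$, is then a CDGA in which $sE\cdot sE=0$.

Put $E^\vee=s^{-n}\#E$, with evaluation pairing $\langle-,-\rangle\colon E\otimes E^\vee\to\BQ$. Let $P$ be a Poincar\'e duality CDGA of dimension $n$ and let $\varphi\colon P\to Q$ be a morphism to a finite CDGA with $Q^{\geq n}=0$. Define the $P$-dgmodule map $\varphi^!\colon Q^\vee\to P$ by
\begin{equation}\label{E:shriek}
\eps_P(p\cdot\varphi^!\xi)=\langle\varphi(p),\xi\rangle .
\end{equation}
If $\varphi\varphi^!$ is balanced, then \eqref{E:pretty} is a CDGA morphism, the \emph{pretty model} associated to $\varphi$. It is called \emph{surjective} if $\varphi$ is.

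The condition $Q^{\geq n}=0$ only says that the cones are non-negatively graded. That $Q$ is of finite type is automatic for surjective pretty models. In general we make it part of the definition; it is implicit in \cite{CLS}, where the target of \eqref{E:pretty} is regarded as a Poincar\'e duality algebra.

\begin{prop}\label{P:necessary}
A pair with a pretty model has a finite model whose target is a Poincar\'e duality CDGA of dimension $n-1$. In particular its boundary is connected.
\end{prop}

\begin{proof}
Let $f\colon A\to B$ be the pretty model, so $B=Q\oplus sQ^\vee$. The form $(q,s\xi)\mapsto\langle1,\xi\rangle$ vanishes on coboundaries and gives a perfect pairing of degree $n-1$ on $B$. The second summand of $B^0=\BQ\oplus(sQ^\vee)^0$ has square zero. Since $\Ho^0(\dW;\BQ)$ has no nonzero nilpotent element, $\delta$ is injective on that summand.

Choose a complement $C$ of $\delta B^0$ in $B^1$ and set $B'=\BQ\oplus C\oplus B^{\geq2}$. This is a sub-CDGA, and $B/B'$ is acyclic. The orthogonal $J$ of $B'$ in $B$ is dual to $B/B'$, so it is acyclic and lies in degrees $\geq n-2\geq2$. Thus $J$ is a differential ideal of $B'$, and $B'/J$ is a Poincar\'e duality CDGA weakly equivalent to $B$.

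Finally, $f$ is bijective in degree $0$. Hence $A'=f^{-1}(B')$ is connected and $A/A'\cong B/B'$ is acyclic. The required model is $A'\to B'/J$.
\end{proof}

\begin{ex}\label{Ex:nofinite}
There is a finitely presented group $G$ such that no connected complex with fundamental group $G$ has a finite model. This is \cite[Example 4.4]{PS}, which rests on a theorem of Budur and Wang. Embed a finite $2$-complex with fundamental group $G$ in $S^n$, $n\geq5$, and let $W$ be the complement of an open regular neighborhood. By general position $W$ is simply connected, and $\dW$ is connected with fundamental group $G$. So $(W,\dW)$ has no pretty model.
\end{ex}

\section{Orphans of an oriented ideal}\label{S:orphans}

This section reduces the construction of pretty models to conditions near the middle degree.

\begin{de}
A \emph{duality triple} $(A,K,\eps)$ of dimension $n$ consists of a finite CDGA $A$, a differential ideal $K$, and a linear form $\eps$ on $K^n$ with $\eps(dK)=0$, such that $(a,k)\mapsto\eps(ak)$ induces perfect pairings $\Ho^i(A)\otimes\Ho^{n-i}(K)\to\BQ$ for all $i$. We write $a\perp k$ if $\eps(ak)=0$.
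\end{de}

The case $K=A$ is that of a finite CDGA with Poincar\'e duality in cohomology. A finite model $f\colon A\to B$ of a pair can be made surjective by tensoring $A$ with $\wedge(V\oplus dV)$, where $V$ is a copy of $B^{>0}$. It then gives a triple with $K=\ker f$ and $K^0=0$.

\subsection{From acyclic orphans to pretty models}
The \emph{orphans} of a triple form the two differential ideals
\[
\calO=\{a\in A: a\perp K\},\qquad \calO'=\{k\in K: A\perp k\}
\]
of $A$. Note that $\calO'\subset\calO$ and $\calO\cdot K\subset\calO'$. Therefore $D=K/\calO'$ is a dgmodule over the connected CDGA $R=A/\calO$. Both are finite-dimensional, and $\eps$ identifies $D$ with $R^\vee$. We say that the triple has \emph{acyclic orphans} if $A\to R$ and $K\to D$ are quasi-isomorphisms. Consider the following conditions.
\begin{itemize}
\item[$(A_i)$] If $a\in A^i$ and $da\in\calO$, then $a\in Z^iA+\calO$.
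\item[$(K_i)$] If $k\in K^i$ and $dk\in\calO'$, then $k\in Z^iK+\calO'$.
\end{itemize}

\begin{lem}\label{L:half}
Conditions $(A_i)$ and $(K_{n-i})$ are equivalent. If $(A_i)$ and $(K_i)$ hold for all $i\leq n/2$, the orphans are acyclic.
\end{lem}

\begin{proof}
The maps $\Ho^i(A)\to\Ho^i(R)$ and $\Ho^{n-i}(K)\to\Ho^{n-i}(D)$ preserve the pairings, so they are injective. Their sources have the same dimension, and so do their targets. Conditions $(A_i)$ and $(K_{n-i})$ express the surjectivity of the first and of the second map.
\end{proof}

\begin{prop}\label{P:pretty}
Let $(A,K,\eps)$ have acyclic orphans. If $K=A$, then $A\to R$ is a quasi-isomorphism onto a Poincar\'e duality CDGA. Otherwise $A\to A/K$ is weakly equivalent to a surjective pretty model.
\end{prop}

\begin{proof}
The first claim is clear. Let $K\neq A$, so that $K^0=0$ and $R^{\geq n}=0$. The inclusion of $K$ in $A$ is balanced and induces a balanced map $\psi\colon D\to R$. The quasi-isomorphisms of CDGAs
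\[
A/K\longleftarrow A\oplus_{\mathrm{incl}}sK\longrightarrow R\oplus_\psi sD
\]
show that $A\to A/K$ is weakly equivalent to the inclusion $R\to R\oplus_\psi sD$.

We now generalize the construction used for disk bundles in \cite[Section 4]{CLS}. Let $P=R\oplus D$, with the direct sum differential and the product
\[
(r,k)(r',k')=\bigl(rr',\;rk'+kr'+\psi(k)k'\bigr).
\]
This is a connected CDGA, being a quotient of $A\times_{A/K}A=\{(a,a+k):a\in A,\ k\in K\}$. Put $\eps_P(r,k)=\eps(k)$. If $(r,k)$ is orthogonal to $P$, then pairing with $R$ gives $k=0$, after which pairing with $D$ gives $r=0$. So $P$ is a Poincar\'e duality CDGA.

The formula $\varphi(r,k)=r+\psi(k)$ defines a surjective CDGA morphism $P\to R$. Since $\eps_P(p\cdot(0,k))=\eps(\varphi(p)k)$, equation \eqref{E:shriek} gives $\varphi^!(k)=(0,k)$. Thus $\varphi\varphi^!=\psi$ is balanced. The inclusion $R\to R\oplus_\psi sD$ factors as
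\[
R\longrightarrow P\oplus_{\varphi^!}sD\xrightarrow{\ \varphi\oplus\id\ }R\oplus_\psi sD .
\]
The first arrow is a quasi-isomorphism, because it is injective and its cokernel is the cone of the identity of $D$.
\end{proof}

\subsection{Extensions}
An \emph{enlargement} of $(A,K,\eps)$ is a triple $(\hat A,\hat K,\hat\eps)$ containing it, such that $A\subset\hat A$ and $K\subset\hat K$ are quasi-isomorphisms and $\hat\eps$ extends $\eps$. It does not change the weak equivalence class of $A\to A/K$. We use two relative versions of the construction of \cite{Ha1,Ha2}. In both, $V$ is a vector space placed in a degree $j\geq1$ and $\hat A=A\otimes\wedge(V\oplus dV)$.
\begin{itemize}
\item For an \emph{inner extension}, $V\subset\#(A^{n-j})$, and $\hat K$ is the ideal generated by $K$, $V$ and $dV$. Thus $\hat A/\hat K=A/K$.
\item For an \emph{outer extension}, $V\subset\#(K^{n-j})$, and $\hat K=K\otimes\wedge(V\oplus dV)$.
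\end{itemize}
Extend $\eps$ by
\begin{equation}\label{E:ext}
\hat\eps(v\cdot a)=v(a),\qquad \hat\eps(dv\cdot a)=(-1)^{j+1}v(da),
\end{equation}
where $a\in A$ in the first case and $a\in K$ in the second, and by zero on words of length at least two in $V\oplus dV$. The differential preserves this length, and \eqref{E:ext} gives $\hat\eps\,d(va)=\hat\eps\,d(dv\cdot a)=0$. So both extensions are enlargements.

Low degrees are handled, as in \cite[Remark 2.2]{Ha2}, through the condition
\begin{itemize}
\item[$(L_i)$] $dA^i\cap\calO=0$.
\end{itemize}
It implies $(A_i)$ and $(K_i)$, and it passes to any enlargement with $\hat A^i=A^i$.

\begin{lem}\label{L:low}
Finitely many inner extensions, with generators of degrees $>n/2$, make $(L_i)$ true for all $i<n/2-1$.
\end{lem}

\begin{proof}
For each such $i\geq0$ take $V=\#(A^{i+1})$, in degree $n-i-1>n/2$. This leaves the degrees $\leq n/2$ unchanged, and each nonzero element of $dA^i$ pairs nontrivially with $V$.
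\end{proof}

\section{Pairs of even dimension}\label{S:even}

In this section $n=2m$ with $m\geq2$. A \emph{weight grading} of a CDGA is a decomposition into subcomplexes $A=\bigoplus_{p\geq0}A_p$, indexed by the non-negative integers, with $A_pA_q\subset A_{p+q}$. The trivial grading $A=A_0$ is allowed.

\begin{theo}\label{T:even}
Suppose that a Poincar\'e duality pair of even dimension has a finite model $f\colon A\to B$ that preserves weight gradings, and that $\Ho^1(f)$ vanishes in weight zero. Then the pair has a surjective pretty model. In particular this holds if the pair has a finite model and $\Ho^1(W,\dW;\BQ)=0$.
\end{theo}

The proof rests on a criterion in degree $m$, which is a relative form of the Hodge condition of \cite{FKLS,Ha1}. For a duality triple put
\[
N=\{a\in A^m: a\perp Z^mK\},\qquad N'=\{k\in K^m: Z^mA\perp k\}.
\]

\begin{prop}\label{P:middle}
If $N\perp N'$, then finitely many inner extensions make the orphans acyclic.
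\end{prop}

\begin{proof}
We first show that $N\perp N'$ implies $(A_m)$, and hence $(K_m)$. Let $a\in A^m$ with $da\in\calO$. Then $a\perp dK^{m-1}$, so $a\in Z^mA+N$ by duality in cohomology. Consequently the form $\eps(a\,\cdot)$ on $K^m$ vanishes on $N'$, which is the common kernel of the forms $\eps(z\,\cdot)$ with $z\in Z^mA$. It therefore equals one of these forms, and $a-z\in\calO$.

Next we arrange $(L_{m-1})$. If $k\in N'$, then $dA^{m-1}\perp k$, so $dk\in\calO'$. The cocycles in $N'$ are exact in $K$ by duality. Hence $(K_m)$ gives
\[
N'=dK^{m-1}\oplus C
\]
for some subspace $C\subset\calO'$ containing no nonzero cocycle. Let $E=dA^{m-1}\cap\calO$. Since $E\cap C=0$, there is a space $V\subset\#(A^m)$ of forms vanishing on $C$ that restricts isomorphically onto $\#E$. The inner extension by $V$, in degree $m$, satisfies $(L_{m-1})$.

We have $\hat A^m=A^m\oplus V$ and $\hat K^m=K^m\oplus V$, with no new cocycles in that degree. If $k+v\in\hat N'$, pairing with $E$ gives $v=0$. Thus $\hat N'=N'$. Moreover $\hat N\perp dK^{m-1}$ by definition, and $\hat A^m\perp C$ by the choice of $V$. So $\hat N\perp\hat N'$.

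Finally apply Lemma \ref{L:low}, which changes nothing in degrees $\leq m$. The resulting triple satisfies $(L_i)$ for $i<m$, and $(A_m)$ and $(K_m)$ by the first paragraph. Lemma \ref{L:half} concludes the proof.
\end{proof}

The difficulty in achieving $N\perp N'$ is that generators of degree $m-1$, multiplied by elements of degree one, create new elements of degree $m$. An outer extension creates none in $K$ if $K^1=0$, and this is the point of the next proof.

\begin{proof}[Proof of Theorem \ref{T:even}]
Make $f$ surjective, compatibly with the weights, and let $K=\ker f$. By hypothesis $d$ is injective on $K^1_0$. Choose a complement $C$ of $dK^1_0$ in $K_0^2$. As $A$ is connected, $C\oplus K_0^{\geq3}\oplus K_{>0}$ is a differential ideal of $A$, and its inclusion in $K$ is a quasi-isomorphism. Replacing $K$ by this ideal, we may assume that
\[
K^0=0\quad\text{and}\quad K^1_0=0 .
\]
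The line $\Ho^n(K)$ has some weight $w\geq0$, and we choose $\eps$ to vanish in all other weights.

Perform the inner extension by $V_1$ and then the outer extension by $V_2$, where
\[
V_1=\bigoplus_{p<w/2}\#(A^{m+1}_p),\qquad V_2=\#(K^{m+1}_{w/2}).
\]
Both are in degree $m-1$, and $V_2=0$ if $w$ is odd. A form on the part of weight $p$ is extended by zero and given weight $w-p$, so that $\hat\eps$ is again supported in weight $w$.

All weights in $V_1$ exceed $w/2$, and $V_2$ has weight $w/2$. Therefore $\hat A^m_p=A^m_p$ for $p<w/2$. The outer extension adds to the ideal, in degree $m$, only the products of $V_2$ with elements of degree one of the ideal. Those elements have positive weight. Therefore $\hat K^m_p=K^m_p$ for $p\leq w/2$.

The spaces $\hat N$ and $\hat N'$ are graded by weight. An element of $\hat N_p$ with $p<w/2$ is orthogonal to $dV_1\subset Z^m\hat K$, so it is a cocycle by \eqref{E:ext}. An element of $\hat N'_p$ with $p\leq w/2$ is orthogonal to $dV_1\oplus dV_2\subset Z^m\hat A$, so it is a cocycle too. Now let $a\in\hat N_p$ and $k\in\hat N'_{w-p}$. One of them is a cocycle, and the other is orthogonal to cocycles. Hence $\hat N\perp\hat N'$, and Propositions \ref{P:middle} and \ref{P:pretty} apply.
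\end{proof}

\section{Poincar\'e duality CDGA's with elements of degree one}\label{S:closed}

In this section we construct Poincar\'e duality CDGAs of dimension $2m\geq4$, to serve as models of boundaries. When $J^m=0$, the next proposition is essentially \cite[Proposition 2.1]{Ha2}. We need it with a large isotropic subspace $J^m$.

\begin{prop}\label{P:closed}
Let $(C,C,\eps)$ be a duality triple of dimension $2m\geq4$. Suppose given subspaces $J^m\subset C^m$ and $J^{m+1}\subset C^{m+1}$ such that:
\begin{itemize}
\item[(a)] $J^m\perp J^m$ and $C^1\cdot J^m\subset J^{m+1}$;
\item[(b)] if $c\in C^m$ has $dc\in J^{m+1}$ and is orthogonal to every $z\in Z^mC$ with $C^1\cdot z\subset J^{m+1}$, then $c\in J^m+dC^{m-1}$.
\end{itemize}
Then there is a quasi-isomorphism from $C$ to a Poincar\'e duality CDGA.
\end{prop}

\begin{proof}
Perform the inner extension by the annihilator $V\subset\#(C^{m+1})$ of $J^{m+1}$, in degree $m-1$. Then $\hat C^m=C^m\oplus dV\oplus Y$, where $Y=V\cdot C^1$ if $m>2$ and $Y=V\cdot C^1\oplus\wedge^2V$ if $m=2$. The space $dV\oplus Y$ is isotropic, and $Y\perp z$ for every $z\in C^m$ with $C^1\cdot z\subset J^{m+1}$. In particular $J^m\oplus Y$ is isotropic.

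Let $c+dv+y\in\hat N$. Pairing with $dV$ shows that $dc\in J^{m+1}$. Pairing with the cocycles $z$ of (b) shows that $c\perp z$. Hence $\hat N\subset(J^m\oplus Y)+d\hat C^{m-1}$. Coboundaries belong to $\hat N$ and are orthogonal to it, so $\hat N=\hat N'$ is isotropic. Apply Propositions \ref{P:middle} and \ref{P:pretty}.
\end{proof}

In the first application the isotropic subspace comes from a null-bordism.

\begin{cor}\label{C:H2}
Let $f\colon A\to B$ be a Poincar\'e morphism of dimension $2m+1\geq5$ between finite CDGAs, with $\Ho^2(f)=0$. Then $f$ is weakly equivalent to a morphism from a finite CDGA to a Poincar\'e duality CDGA.
\end{cor}

\begin{proof}
Make $f$ surjective and let $(A,K,\eps)$ be its triple. The cone $G=A\oplus_{\mathrm{incl}}sK$ maps quasi-isomorphically to $B$. The form $(a,sk)\mapsto\eps(k)$ on $G$ induces the orientation of $\Ho(B)$, up to sign.

Choose decompositions $A^1=Z^1K\oplus T$ and $K^3=dK^2\oplus S$, and consider the finite sub-CDGA $C\subset G$ given by
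\[
C^0=\BQ,\qquad C^1=T,\qquad C^2=A^2\oplus sS,\qquad C^{\geq3}=G^{\geq3}.
\]
The quotient $G/C$ is the complex
\[
sK^1\longrightarrow Z^1K\oplus sK^2\longrightarrow s(dK^2),
\]
whose first map sends $sk$ to $(\mathrm{pr}(k),-s\,dk)$, where $\mathrm{pr}$ is the projection along $T$. This map is injective, and its image is $Z^1K\oplus s(dK^1)$. Since $\Ho^2(K)=0$, the complex is acyclic. So $C\to B$ is a quasi-isomorphism.

Take $J^m=A^m$ and $J^{m+1}=A^{m+1}$. Condition (a) holds because $C^1\subset A$. Let $c=(a,sk)$ be as in (b). Then $dk=0$ and $Z^mA\perp k$, so $k=dk'$ with $k'\in K^m$. If $m=2$, then $k\in S\cap dK^2=0$. If $m\geq3$, we can choose $k'$ so that $sk'\in C^{m-1}$, and then $c+\delta(sk')\in A^m$. Thus (b) holds, and there is a quasi-isomorphism from $C$ to a Poincar\'e duality CDGA $C'$.

As $f$ is surjective, the projection $A\times_BC\to A$ is a quasi-isomorphism. The required morphism is $A\times_BC\to C\to C'$.
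\end{proof}

For the second application, let $M$ be a finite Sullivan algebra and $x\neq0$ a cocycle of degree one. Taking $x$ as the first generator, write
\begin{equation}\label{E:wang}
M=\wedge x\otimes F,\qquad du=d_Fu+x\,\theta(u)\quad\text{for }u\in F.
\end{equation}
Here $\theta$ is a derivation of degree zero commuting with $d_F$. It sends each generator into the subalgebra on the preceding ones, so it is nilpotent in each degree.

\begin{cor}\label{C:minimal}
Let $M$ be a minimal Sullivan algebra of finite type whose cohomology satisfies Poincar\'e duality in dimension $2m\geq4$. Then $M$ is weakly equivalent to a Poincar\'e duality CDGA.
\end{cor}

\begin{proof}
If $M^1=0$, apply Proposition \ref{P:closed} with $J^m=J^{m+1}=0$. Otherwise $M$ has a nonzero cocycle $x$ of degree one, and we take $J=xM$. Condition (a) is clear. For (b) it suffices to show that the left kernel of the pairing
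\[
\Ho^m(F)\otimes\Ho^{m-1}(F)\to\BQ,\qquad(\alpha,\beta)\mapsto\eps(x\alpha\beta),
\]
is zero. This kernel is stable under $\theta$, since $\eps(x\theta(\alpha\beta))=\eps(d(\alpha\beta))=0$ for $d_F$-cocycles $\alpha,\beta$. If it is nonzero, it therefore contains a class $\alpha\neq0$ with $\theta\alpha=0$.

The connecting map of $0\to J\to M\to F\to0$ is induced by $\theta$. So $\alpha$ lifts to a class $\tilde\alpha\in\Ho^m(M)$, which is orthogonal to the image $I$ of $\Ho(J)$. The kernel and cokernel of $\theta$ on each $\Ho^i(F)$ have equal dimensions, so $\dim I=\frac12\dim\Ho(M)$. As $I\cdot I=0$, the space $I$ is its own orthogonal. Hence $\tilde\alpha\in I$ and $\alpha=0$, a contradiction.
\end{proof}

\section{Pairs of odd dimension}\label{S:odd}

In this section $n=2m+1$ with $m\geq2$. We show that the necessary condition of Proposition \ref{P:necessary} is sufficient, and then deduce Theorem \ref{T:main}.

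\begin{theo}\label{T:odd}
A Poincar\'e duality pair of odd dimension has a pretty model if and only if it has a finite model whose target is a Poincar\'e duality CDGA. It then has a surjective pretty model.
\end{theo}

\begin{lem}\label{L:star}
After finitely many inner extensions, a duality triple of dimension $2m+1$ satisfies $(L_i)$ for $i<m$, and also
\begin{equation}\label{E:star}
k\in K^m,\quad dk\perp K^m\quad\Longrightarrow\quad dk=0 .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{L:low}. Then perform the inner extension in degree $m$ by a space $V\subset\#(A^{m+1})$ that restricts isomorphically onto $\#(dK^m)$. We have $\hat K^m=K^m\oplus V$. If $dk+dv\perp\hat K^m$, then pairing with $V$ gives $dk=0$, after which pairing with $K^m$ gives $v=0$.
\end{proof}

For $K=A$ the orphans are now acyclic by Lemma \ref{L:half}. This recovers H\'ajek's result \cite{Ha1} that a finite CDGA with cohomological Poincar\'e duality in odd dimension has a Poincar\'e duality model; the argument also works for $m=1$. For pairs we need one more enlargement, whose generators map nontrivially to the boundary.

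\begin{proof}[Proof of Theorem \ref{T:odd}]
Let $f\colon A\to B$ be a surjective finite model, where $B$ is a Poincar\'e duality CDGA of dimension $2m$. Inner extensions do not change $B$, so we may assume that the triple $(A,K,\eps)$ satisfies the conclusions of Lemma \ref{L:star}.

Since $B^n=0$ we have $K^n=A^n$, and the Stokes formula
\begin{equation}\label{E:stokes}
\eps(da)=\eps_B(f(a)),\qquad a\in A^{2m},
\end{equation}
defines a form $\eps_B$ on the line $B^{2m}$. It is nonzero, because a cocycle of $K^n$ on which $\eps$ is nonzero is exact in $A$. So $\eps_B$ gives a perfect pairing on $B$.

We claim that $L=f(Z^mA)$ is its own orthogonal in $B^m$. It contains $dB^{m-1}$, whose orthogonal is $Z^mB$. The quotient $L/dB^{m-1}$ is the image of $\Ho^m(A)$, which is its own orthogonal in $\Ho^m(B)$. The claim follows.

Let $Y$ be a copy of $L$ in degree $m$, the isomorphism being written $y\mapsto\bar y$. Put $\hat A=A\otimes\wedge(Y\oplus dY)$, extend $f$ by $\hat f(y)=\bar y$ and $\hat f(dy)=0$, and let $\hat K=\ker\hat f$. Extend $\eps$ to $\hat K^n=\hat A^n$ by
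\[
\hat\eps(dy\cdot a)=\eps_B(\bar y\,f(a))\qquad(a\in A^m),
\]
and by zero on $Y\cdot A^{m+1}$ and on words of length at least two in $Y\oplus dY$.

Formula \eqref{E:stokes} remains true on
\[
\hat A^{2m}=A^{2m}\oplus Y\cdot A^m\oplus dY\cdot A^{m-1}\oplus\wedge^2Y .
\]
On the second summand it is the definition of $\hat\eps$. On the third both sides vanish because $L$ consists of cocycles, and on the fourth because $L$ is isotropic. Hence $\hat\eps(d\hat K)=0$. Also $K\to\hat K$ is a quasi-isomorphism by the five lemma. So we have an enlargement, and it satisfies $(L_i)$ for $i<m$.

By construction $Y\subset\hat\calO$, and hence $dY\subset\hat\calO$. Choose $z_y\in Z^mA$, linear in $y$, with $f(z_y)=\bar y$. Then
\[
\hat A^m=A^m\oplus Y,\qquad \hat K^m=K^m\oplus\{y-z_y: y\in Y\}.
\]

To check $(A_m)$, it is enough to consider $a\in A^m$ with $da\in\hat\calO$. For all $y\in Y$,
\[
0=\hat\eps\bigl((y-z_y)\,da\bigr)=-\eps(z_y\,da)=\pm\eps_B(\bar y\,f(a)).
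\]
Therefore $f(a)\in L$, that is, $a=z+k$ with $z\in Z^mA$ and $k\in K^m$. By \eqref{E:star}, $da=dk=0$.

To check $(K_m)$, suppose that $d(k+y-z_y)=dk+dy$ lies in $\hat\calO'$. As $dy\perp K^m$, property \eqref{E:star} gives $dk=0$. Pairing $dy$ with $A^m$ then gives $\eps_B(\bar y\,B^m)=0$, so $y=0$.

The orphans are thus acyclic by Lemma \ref{L:half}, and Proposition \ref{P:pretty} gives a surjective pretty model. The converse is Proposition \ref{P:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{P:necessary}. Let $f$ be a finite model. By duality, the hypothesis says that $\Ho^1(f)=0$ if $n$ is even and that $\Ho^2(f)=0$ if $n$ is odd. In the first case (i) follows from Theorem \ref{T:even}. In the second it follows from Corollary \ref{C:H2} and Theorem \ref{T:odd}.
\end{proof}

\begin{cor}\label{C:formal}
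If $\dW$ is connected and $\Ho^*(W;\BQ)\to\Ho^*(\dW;\BQ)$ is a model of the inclusion, then the Poincar\'e duality pair $(W,\dW)$ has a surjective pretty model.
\end{cor}

\begin{proof}
In odd dimensions use Theorem \ref{T:odd}. In even dimensions use Theorem \ref{T:even} with weight equal to degree; the first relative cohomology group embeds in $\Ho^1(W;\BQ)$ and so has weight one.
\end{proof}

\section{Nilpotent spaces, disk bundles and boundaries}\label{S:appl}

The next lemma shows that, for $n$ even, the hypothesis of Theorem \ref{T:main} is automatic in the situation of Theorem \ref{T:nilp}.

\begin{lem}\label{L:H1}
Let $f\colon A\to B$ be a Poincar\'e morphism between finite CDGAs. If $A$ is a Sullivan algebra, then $\Ho^1(f)=0$.
\end{lem}

\begin{proof}
Making $f$ surjective keeps $A$ a finite Sullivan algebra. Suppose that $K=\ker f$ contains a cocycle $x\neq0$ of degree one. For an $A$-dgmodule $E$ of finite type, let $E_t$ be $E\otimes\BQ(t)$ with differential $d+tx$. If $E$ is acyclic then so is $E_t$, because in each degree the rank of $d+tx$ is at least that of $d$.

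By \eqref{E:wang}, $A_t$ is, up to a shift, the cone of the invertible map $t+\theta$. So $A_t$ is acyclic, and by duality so is $(A^\vee)_t$. The orientation gives a quasi-isomorphism of $A$-dgmodules $K\to A^\vee$. Applying the first paragraph to its cone, we find that $K_t$ is acyclic. Hence $B_t$ is acyclic. But $f(x)=0$, so $\Ho^0(B_t)=\BQ(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nilp}]
Proposition \ref{P:necessary} shows that (ii) implies (iv). Let $M$ be the minimal model of $W$ and let $B$ be a finite model of $\dW$. By the lifting property of Sullivan algebras, the pair has a model $M\to B$, which is finite. If $n$ is even, (i) follows from Lemma \ref{L:H1} and Theorem \ref{T:even}. If $n$ is odd and $B$ is a Poincar\'e duality CDGA, (i) follows from Theorem \ref{T:odd}. Finally, a minimal model of finite type of a connected $\dW$ is a finite model, and for $n$ odd it yields (iv) by Corollary \ref{C:minimal}.
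\end{proof}

\begin{cor}\label{C:disk}
Let $\xi$ be an oriented vector bundle of rank $r\geq2$ over a connected rational Poincar\'e duality space $X$ of dimension $n-r$. Then $(D\xi,S\xi)$ has a pretty model if and only if $X$ has a finite model, and in that case it has a surjective one.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{P:necessary}. Let $A$ be a finite model of $X$. Since $\pi_1(X)$ acts trivially on the cohomology of the fiber, the sphere bundle has a model $A\to A\otimes\wedge V$, where $\wedge V$ is the minimal model of $S^{r-1}$ \cite[Theorem 20.3]{Hal}. This is a finite model of the pair. Theorem \ref{T:main} applies, since $\nu>n-r$, unless $r=2$ and $n$ is odd. In that case $X$ has odd dimension, so we can take for $A$ a Poincar\'e duality CDGA, as noted after Lemma \ref{L:star}. Then $V$ is a line in degree one, $A\otimes\wedge V$ is a Poincar\'e duality CDGA, and Theorem \ref{T:odd} applies.
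\end{proof}

The following answers \cite[Question 7.1]{CLS} for finite $Q$.

\begin{cor}\label{C:boundary}
Let $B$ be a CDGA whose cohomology is a connected Poincar\'e duality algebra of dimension $n-1\geq3$. The following are equivalent:
\begin{itemize}
\item[(a)] $B$ is weakly equivalent to $Q\oplus_\Psi sQ^\vee$, for a finite CDGA $Q$ with $Q^{\geq n}=0$ and a balanced map $\Psi\colon Q^\vee\to Q$;
\item[(b)] $B$ is weakly equivalent to a Poincar\'e duality CDGA and, if $n$ is odd, $\Ho^{(n-1)/2}(B)$ has a subspace equal to its own orthogonal.
\end{itemize}
\end{cor}

\begin{proof}
Assume (a). The first two paragraphs of the proof of Proposition \ref{P:necessary} give a Poincar\'e duality model. The inclusion of $Q$ in the cone is a Poincar\'e morphism, so the image of $\Ho(Q)$ is its own orthogonal.

Assume (b), with $B$ itself a Poincar\'e duality CDGA. Let $A\subset B$ be spanned by $1$, by cocycles representing a basis of $\Ho^i(B)$ for $(n-1)/2<i<n-1$, and, if $n$ is odd, by cocycles representing a basis of the given subspace. Products of elements of positive degree of $A$ vanish, so $A$ is a sub-CDGA. Its cohomology is its own orthogonal in $\Ho(B)$. Thus $A\to B$ is a Poincar\'e morphism with $\Ho^1(A)=0$. By Theorem \ref{T:nilp} it has a surjective pretty model, whose target is as in (a).
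\end{proof}

\section{Finite morphisms without a pretty model}\label{S:sharp}

This section proves Theorem \ref{T:sharp}. The obstruction is the discriminant of a twisted intersection form, a rational function of a variable $t$. A zigzag through CDGAs of infinite type can change bases by arbitrary power series in $t$, which could destroy this invariant. We prevent that by building an additional product into the example.

\subsection{The examples}
Fix $m\geq10$ and let
\[
S=\frac{\wedge(x,b,y,a_1,a_2,a_1',a_2')}{(xa_i',\;ba_i',\;xb,\;yb,\;b^2,\;y^3)},\qquad da_i'=xa_i .
\]
Here $x,b,y$ have degrees $1,2,4$, the $a_i$ and $a'_i$ have degree $m-4$, and $x,b,y,a_i$ are cocycles. Since $2(m-4)\geq m+2$, a basis of $S^{\leq m+1}$ is
\[
y^j,\ xy^j\ \ (0\leq j\leq2),\qquad b,\qquad a_i,\ a_i',\ xa_i,\ ba_i,\ ya_i,\ ya_i',\ xya_i\ \ (i=1,2).
\]
In particular $dS^{m-1}=0$ and $S^{m+1}=dS^m$, and the classes of $ya_1,ya_2$ form a basis of $\Ho^m(S)$.

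Define $\eps$ on $S^{2m}$ by
\begin{align*}
&\eps(y^2a_1a_1)=1,\quad \eps(y^2a_1'a_1')=\eps(y^2a_2a_2)=-1&&\text{if $m$ is even},\\
&\eps(y^2a_1a_2)=1,\quad \eps(y^2a_1'a_1)=\eps(y^2a_2'a_2)=\tfrac12&&\text{if $m$ is odd},
\end{align*}
and by zero on the other basis monomials. Coboundaries are multiples of $x$, so $\eps d=0$. Put $\alpha_i(t)=a_i-ta_i'$. The matrix $G(t)$ with entries $\eps\bigl(y^2\alpha_i(-t)\alpha_j(t)\bigr)$ is
\begin{equation}\label{E:gram}
\begin{pmatrix}1+t^2&0\\0&-1\end{pmatrix}\quad\text{for $m$ even},\qquad
\begin{pmatrix}t&1\\-1&t\end{pmatrix}\quad\text{for $m$ odd}.
\end{equation}
In both cases $\det G(t)=\pm(1+t^2)$.

Let $I$ be the part of $s^{-2m}\#S$ of degree $>m$, and let $\sigma\colon S\to s^{-2m}\#S$ be the dgmodule map defined by $\eps$. In the square-zero extension $S\oplus I$, the elements $(u,-\sigma u)$ with $u\in S^{\geq m+2}$ form a differential ideal, since $I\cdot S^{\geq m+2}=0$. Let $C$ be the quotient. As a complex,
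\[
C=S^{\leq m+1}\oplus I .
\]
So $\Ho(C)=\Ho^{\leq m}(S)\oplus\Ho(I)$, and $\Ho(I)$ is dual to $\Ho^{<m}(S)$. Evaluation at $1$ is a form on $C^{2m}=I^{2m}$ that pulls back to $\eps$ on $S$. Since $G(0)$ is invertible, $\Ho(C)$ satisfies Poincar\'e duality in dimension $2m$. Also $\Ho^1(C)=\BQ x$. We derive two Poincar\'e morphisms from $C$.

For $n=2m$, let $A_0=C\oplus\BQ e$, where $de$ generates $C^{2m}$ and $e\cdot A_0^{>0}=0$. Let $f_0\colon A_0\to\BQ\oplus\BQ e$ be the quotient by $C^{>0}$. It is a Poincar\'e morphism, as $\Ho(A_0)=\Ho^{<2m}(C)$ and $\Ho(f_0)=\Ho^{>0}(C)$.

For $n=2m+1$, let $f_1$ be the inclusion in $C$ of
\[
A_1=\BQ\oplus\BQ\, y(a_1+a_2)\oplus I^{<2m}.
\]
Products of elements of positive degree of $A_1$ vanish, and $\Ho(A_1)$ embeds in $\Ho(C)$ as its own orthogonal. So $f_1$ is a Poincar\'e morphism, with $\Ho^1(A_1)=0$.

In both cases $\nu=2m-1$, and the source has one-dimensional cohomology in that degree. A pretty model of $f_1$ would give a Poincar\'e duality model of $C$, by Proposition \ref{P:necessary}. Theorem \ref{T:sharp} therefore follows from the next statement, whose proof occupies the rest of the section.

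\begin{prop}\label{P:sharp}
The morphism $f_0$ is not weakly equivalent to a pretty model, and $C$ is not weakly equivalent to a Poincar\'e duality CDGA.
\end{prop}

\subsection{Twisted cohomology}
Let $g\colon E\to E'$ be any CDGA morphism and let $x\in Z^1E$. Let $\ell$ be a rational linear form in $t$, or in $t_1,t_2$. Equip the formal power series in these variables, with coefficients in $E$, with the differential $d+\ell x$. Denote by $\Ho_\ell(E)$ the cohomology, tensored with the fraction field of $\BQ[[t]]$ or $\BQ[[t_1,t_2]]$. Define $\Ho_\ell(E')$ and $\Ho_\ell(g)$ in the same way. These groups fit in a long exact sequence, and there are products
\[
\Ho_\ell(E)\otimes\Ho_{\ell'}(E)\to\Ho_{\ell+\ell'}(E),\qquad
\Ho_\ell(E)\otimes\Ho_{\ell'}(g)\to\Ho_{\ell+\ell'}(g).
\]
A quasi-isomorphism induces isomorphisms of these groups, because the filtration by powers of the variables is complete. Replacing $x$ by $x+dh$ is compensated by multiplication by $\exp(-\ell h)$. Hence any zigzag of quasi-isomorphisms of morphisms that matches the classes $[x]$ induces isomorphisms compatible with the exact sequences, the products, and the substitutions $t\mapsto\ell$ for $\ell\neq0$.

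If $E$ is finite-dimensional and $\ell\neq0$, then $\Ho_\ell(E)$ is obtained from $\Ho(E\otimes\BQ(t),d+tx)$ by extension of scalars along $t\mapsto\ell$. We call a basis \emph{rational} if it comes from a basis of the latter space. Finally, consider the group
\[
\Gamma=\{c\,\rho(t)\rho(-t): c\in\BQ^\times,\ \rho\in\BQ(t)^\times\}.
\]

\begin{lem}\label{L:residue}
Let $u,v,w\in\BQ((t))^\times$ be such that $r=u(t_1)v(t_2)/w(t_1+t_2)$ lies in $\BQ(t_1,t_2)$. Then $(1+t^2)u(t)u(-t)\notin\Gamma$.
\end{lem}

\begin{proof}
Multiplying by powers of $t$, we may assume that $u,v,w$ are units of $\BQ[[t]]$. Then $r$ is regular and nonzero at the origin. With $\lambda=u'/u$ and $\mu=w'/w$ we have
\[
\frac{1}{r}\frac{\partial r}{\partial t_1}=\lambda(t_1)-\mu(t_1+t_2).
\]
Setting $t_1=0$ shows that $\mu$ is a rational function, and setting $t_2=0$ then shows that $\lambda$ is. Choose $q\in\BQ$ such that $r(t,q)$ is a nonzero rational function and $\mu(t+q)$ has no pole at $\iota=\sqrt{-1}$. The residue of $\lambda$ at $\iota$ is then the order of $r(t,q)$ at $\iota$, an integer $j$. By conjugation the residue at $-\iota$ is also $j$.

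So the logarithmic derivative of $(1+t^2)u(t)u(-t)$ is a rational function with residue $1+2j$ at $\iota$. On the other hand, every element of $\Gamma$ has even order at $\iota$, since $\rho$ has the same order at $\iota$ and at $-\iota$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Let $f\colon A\to B$ be $f_0$ or $C\to0$, and let $n=2m$. Suppose that $f$ is weakly equivalent to the morphism $f'\colon A'\to B'$ associated by \eqref{E:pretty} to some $\varphi\colon P\to Q$. In the second case we take $Q=0$, so that $A'=P$.

\emph{Step 1: the twisted cohomology of $A$.}
The map $S\to A$ is bijective in degrees $\leq m$ and injective in degree $m+1$. From the basis of $S^{\leq m+1}$ we read off that $\Ho_t(A)$ has the bases
\begin{equation}\label{E:bases}
\{b\},\qquad\{\alpha_i(t)\},\qquad\{ba_i\},\qquad\{y\,\alpha_i(t)\}
\end{equation}
in degrees $2$, $m-4$, $m-2$ and $m$ respectively. Moreover
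\begin{equation}\label{E:rigid}
\alpha_i(t_1)\cdot b=ba_i .
\end{equation}
We have $f(x)=0$, and $\Ho(B)$ vanishes in degrees $1$, $m-1$ and $m$. So $\Ho^m_t(f)\to\Ho^m_t(A)$ is bijective, and the orientation gives a pairing between $\Ho^m_{-t}(A)$ and $\Ho^m_t(A)$. The \emph{Gram determinant} of a basis $\beta_i(t)$ is the determinant of the pairings of the $\beta_i(-t)$ with the $\beta_j(t)$. For the last basis in \eqref{E:bases} it is $\pm(1+t^2)$, by \eqref{E:gram}.

\emph{Step 2: rational bases of $\Ho^m_t(A')$ have Gram determinant in $\Gamma$.}
The inclusions $P\subset A'$ and $Q\subset B'$ have the same cokernel. They therefore induce an isomorphism $\Ho(\varphi)\cong\Ho(f')$, and likewise after twisting by a cocycle of $P$. As $\Ho^1(f')\to\Ho^1(A')$ is onto and $dQ^0=0$, the class corresponding to $[x]$ is represented by a cocycle $x'\in P^1$ with $\varphi(x')=0$. We twist by $x'$, and in this step we work over $\BQ(t)$. A change of basis then multiplies a Gram determinant by an element of $\Gamma$.

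The form $\eps_P(p(-t)p'(t))$ on $P^m\otimes\BQ(t)$ is nondegenerate, and it has constant Gram determinant in a basis of $P^m$. The twisted coboundaries form an isotropic subspace, whose orthogonal is the space of twisted cocycles. In a basis adapted to this flag the Gram matrix is block anti-triangular. Its two corner blocks are of the form $T(t)$ and $\pm T(-t)^{\mathsf T}$, and its central block is a Gram matrix of $\Ho^m_t(P)$. Hence $\Ho^m_t(P)$ has Gram determinant in $\Gamma$.

The element $x'$ acts as zero on $Q$ and on $Q^\vee$. The map $\varphi\varphi^!\colon\Ho^m(Q^\vee)\to\Ho^m(Q)$ is bijective, since its cone $B'$ has no cohomology in degrees $m-1$ and $m$. Therefore
\[
\Ho^m_t(P)=\ker\varphi_*\oplus\operatorname{im}\varphi^!_* ,
\]
and the sum is orthogonal by \eqref{E:shriek}. The second summand has a basis of cocycles independent of $t$, so the first has Gram determinant in $\Gamma$.

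The composite $\Ho^m_t(\varphi)\to\Ho^m_t(P)\to\Ho^m_t(A')$ is bijective, and its first arrow has image $\ker\varphi_*$. So $\ker\varphi_*\cong\Ho^m_t(A')$. This is an isometry if $f'$ is oriented by $\Ho^n(f')\cong\Ho^n(\varphi)\to\Ho^n(P)\to\BQ$, a form which is nonzero because $Q^n=0$. Any other orientation differs from this one by a rational factor.

\emph{Step 3: comparison.}
Choose rational bases of $\Ho_t(A')$ in degrees $m-4$, $2$ and $m-2$. Express them in the bases \eqref{E:bases} by means of the weak equivalence, and let $u,v,w\in\BQ((t))^\times$ be the respective determinants. The product
\[
\Ho^{m-4}_{t_1}(A')\otimes\Ho^2_{t_2}(A')\longrightarrow\Ho^{m-2}_{t_1+t_2}(A')
\]
has, in rational bases, a matrix with entries in $\BQ(t_1,t_2)$. By \eqref{E:rigid} its determinant is $u(t_1)v(t_2)^2/w(t_1+t_2)$. Lemma \ref{L:residue} gives $(1+t^2)u(t)u(-t)\notin\Gamma$.

Now multiply the chosen basis of degree $m-4$ by the class in $\Ho^4(A')$ that corresponds to $[y]$. The result is a rational basis of $\Ho^m_t(A')$. By Step 1 its Gram determinant is a nonzero rational multiple of $(1+t^2)u(t)u(-t)$. This contradicts Step 2.
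\end{proof}

\section{An open question}

We do not claim that the morphisms of Section \ref{S:sharp} are models of pairs of spaces. The corresponding twisted cohomology of a finite complex is defined over $\BQ(e^t)$, whereas that of a finite CDGA is defined over $\BQ(t)$, and these two fields have only the constants in common. This suggests, without proving it, that compact manifolds might escape the obstruction.

\begin{quest}
Let $W$ be a compact connected oriented manifold with nonempty boundary, such that $\dW\hookrightarrow W$ has a finite model. Must $(W,\dW)$ have a pretty model when $\Ho^\nu(W;\BQ)\neq0$?
\end{quest}

\end{document}
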